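\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\begin{document}
\title[Stability and convergence of PISO]{Stability and convergence of the PISO scheme\\ for incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove stability and convergence of Issa's PISO scheme for the incompressible Navier--Stokes equations with any fixed number $m\ge2$ of correctors. For Stokes flow, we determine the largest stable step size up to an absolute constant: the scheme is stable if the diffusion number is at most $m$, whereas in a channel with no-slip walls it blows up once this number exceeds a fixed multiple of $m$. For upwind convection, we obtain an explicit Courant-type condition with bounds that are uniform in the viscosity. The proofs treat the scheme as an implicit Euler method with delayed increments.
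\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the PISO algorithm (pressure-implicit with splitting of operators) for the incompressible Navier--Stokes equations. It was proposed by Issa in 1986~\cite{Iss86} and has become a standard transient solver in finite volume codes such as OpenFOAM~\cite{WTJF98}. One time step consists of an implicit \emph{predictor}, which solves the momentum equation with the old pressure, and a fixed number $m$ of \emph{correctors}, typically two or three. Each corrector solves a pressure Poisson problem and treats the off-diagonal part of the momentum matrix explicitly. The correctors are not iterated to convergence, so the scheme need not inherit the stability of the implicit Euler method.

Issa analyzed the accuracy of one step for a linearized problem on a fixed mesh, and the experiments in~\cite{IGW86} indicated stability for fairly large steps. Later studies use Fourier analysis~\cite{VPMN17}, which requires constant coefficients and does not account for walls. In practice, the step is controlled by empirical bounds on the Courant number and sometimes also on the diffusion number; see, e.g.,~\cite{JSYB26}. This contrasts with the well-developed theory of projection methods~\cite{GMS06}. The closest rigorous results concern algebraic splittings with a pressure correction~\cite{SV05,Ger08}. These build the Poisson problem from the mass matrix, while PISO uses the diagonal of the momentum matrix, which varies in space and depends on the solution. As far as we know, it has remained open under which step size restriction PISO is stable on a bounded domain, and whether it converges when mesh and step size are refined together.

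We answer both questions. Let $\tau$ be the step size, $h$ the mesh size, and $\nu$ the viscosity. The main results are as follows.
\begin{itemize}
\item An energy estimate with constants independent of the mesh; see Theorem~\ref{thm:stability}. For Stokes flow it holds if the diffusion number is at most $m$. With upwind convection and two correctors it holds if the sum of the Courant and diffusion numbers is at most $1.8$, and this bound grows like $m/\log m$. Time-dependent convection enters only through its quadratic variation.
\item An error estimate for the nonlinear equations in two and three dimensions if the diffusion number is at most $m$; see Theorem~\ref{thm:convergence}.
\item A matching instability result; see Theorem~\ref{thm:instability}. On the standard staggered grid in a no-slip channel, PISO blows up for the Stokes equations if $C_1mh^2\le\nu\tau\le1$, where $C_1$ is an absolute constant.
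\end{itemize}
In the channel, the critical step size is therefore of order $mh^2/\nu$. Whatever the number of correctors, a stable run needs at least of the order of $\nu/h^2$ Poisson solves per unit time, just like an explicit projection method. The instability is caused by the walls. On a periodic staggered grid, PISO for the Stokes equations coincides with the implicit Euler method, so that Fourier analysis predicts unconditional stability.

The stability proof uses a technique of Altmann, Maier, and Unger~\cite{AMU21,AMU24}, who analyze decoupled schemes for poroelasticity as implicit schemes for neutral delay equations under a weak coupling condition. Here, infinitely many delays occur, and the coupling operators depend on the mesh, the step size, and the solution. As is customary for neutral equations~\cite[Ch.~9]{HV93}, we measure the energy after subtracting the delayed terms from the state.

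\subsection*{Notation}
The Euclidean inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|v\|_W^2\coloneqq(Wv,v)$ for a symmetric positive semidefinite matrix $W$. The symbols $\lesssim$, $\cO$, and $C$ involve constants that do not depend on the mesh or on $\tau$.

\section{Incompressible Flow Equations}
On a bounded domain $\Omega$ of dimension $d\in\{2,3\}$, we consider
\begin{equation}\label{eq:NS}
\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u-\nu\Delta\mathbf u+\nabla\mathrm p=\mathbf f,\qquad
\nabla\cdot\mathbf u=0\qquad\text{in }(0,T]\times\Omega
\end{equation}
with $\mathbf u=0$ on $\partial\Omega$ and a given initial velocity. We use $N$ time steps of size $\tau=T/N$.

\subsection{Abstract formulation}
A discretization of~\eqref{eq:NS} in space has the form
\begin{equation}\label{eq:DAE}
M\dot u+K(u)u+B^Tp=f,\qquad Bu=0 .
\end{equation}
We scale the unknowns by the square roots of the control volumes, so that $\|\cdot\|$ is the discrete $L^2$-norm and $M=I$. To accommodate auxiliary unknowns (Remark~\ref{rem:RC}), we allow $M$ to be any diagonal matrix with entries $0$ and $1$. The matrix $B$ is arbitrary. We put $V\coloneqq\ker B$ and represent the pressure by $g\coloneqq\tau B^Tp\in V^\perp$.

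Given a matrix $K$, let $D$ be the diagonal part of $\tau K$ and set
\[
E\coloneqq D-\tau K,\quad G\coloneqq M+D,\quad H\coloneqq M+\tau K=G-E,\quad
\theta(K)\coloneqq\max_iG_{ii}-1 .
\]
We call $K$ \emph{admissible} if $(Kv,v)\ge0$ for all $v$ and if, whenever $M_{ii}=0$, we have $D_{ii}\ge1$ and the $i$th row and column of $E$ vanish. In this case,
\begin{equation}\label{eq:coercive}
G\ge I,\qquad \tau(Kv,v)\ge\|(I-M)v\|^2,\qquad (Hv,v)\ge\|v\|^2 .
\end{equation}
An admissible matrix is called \emph{dominant} if
\begin{equation}\label{eq:dominant}
|(Ev,w)|\le\|v\|_D\|w\|_D\qquad\text{for all }v,w .
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:dominant} follows from weak diagonal dominance by rows and columns, and it is unaffected by the scaling of the unknowns. Since $E=MEM$, a dominant matrix with $\theta(K)\le\theta$ satisfies
\begin{equation}\label{eq:rho}
|(Ev,w)|\le\rho\,\|v\|_G\|w\|_G,\qquad \rho\coloneqq\frac{\theta}{1+\theta}.
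\end{equation}

\subsection{Spatial discretization}\label{sec:space}
In unscaled unknowns, a finite volume method with two-point viscous fluxes and upwind convection reads
\begin{equation}\label{eq:FV}
(Kv)_i=\frac1{|\Omega_i|}\sum_j\big(\nu t_{ij}+\max\{-\phi_{ij},0\}\big)(v_i-v_j).
\end{equation}
Here, $j$ runs over the neighbors of the control volume $\Omega_i$, with $v_j=0$ on the wall, and $t_{ij}=t_{ji}\ge0$. The volume fluxes $\phi_{ij}=-\phi_{ji}$ depend linearly on $u$ and satisfy $\sum_j\phi_{ij}=0$ for $u\in V$. After multiplication of the $i$th row by $|\Omega_i|$, the matrix is weakly diagonally dominant by rows and columns. Hence, $K$ is dominant on every mesh, and
\[
\theta(K)=\max_i\bigg(\frac{\tau}{2|\Omega_i|}\sum_j|\phi_{ij}|+\frac{\nu\tau}{|\Omega_i|}\sum_jt_{ij}\bigg)
\]
is the largest sum of the local \emph{Courant number} and the local \emph{diffusion number}. Central differencing replaces $\max\{-\phi_{ij},0\}$ by $-\phi_{ij}/2$. The convective part is then skew-symmetric, so that $K$ is still admissible. The basic example is the staggered (MAC) grid of~\cite{HW65}.

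\begin{remark}[collocated grids]\label{rem:RC}
The framework includes Rhie--Chow interpolation~\cite{RC83} on uniform Cartesian grids. Fix a coordinate direction. Let $\delta_c^\pm p$ be the difference quotients of $p$ across the two faces of a cell $c$, set to zero on walls, and let $G_c$ be the corresponding entry of $G$. The momentum equation contains the gradient $\frac12(\delta_c^+p+\delta_c^-p)$. If we define $\tilde u_c$ by
\[
G_c\tilde u_c+\tfrac\tau2(\delta_c^+p-\delta_c^-p)=0,
\]
then the interpolated velocity on the face between a left cell $l$ and a right cell $r$ is $\frac12(u_l+\tilde u_l+u_r-\tilde u_r)$. Let $B$ map $(u,\tilde u)$ to the negative divergence of these face velocities. Summation by parts shows that $B^Tp$ has the components $\frac12(\delta_c^+p\pm\delta_c^-p)$. We thus obtain~\eqref{eq:DAE} by extending $M$ by zero and $\tau K$ by the diagonal block $G$. This preserves admissibility, dominance, symmetry, and $\theta(K)$.
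\end{remark}

\subsection{Temporal discretization}
Let $u^n\in V$ and $g^n\in V^\perp$ be given, and let $E,G,H$ belong to an admissible matrix $K_n$. For the Navier--Stokes equations, $K_n=K(u^n)$. The linearly implicit Euler step determines $(\bar u,\bar g)\in V\times V^\perp$ from the coupled system
\begin{equation}\label{eq:Euler}
H\bar u+\bar g=Mu^n+\tau f^{n+1}.
\end{equation}
PISO with $m\ge2$ correctors, in its usual form with an implicit diagonal, computes instead
\begin{subequations}\label{eq:PISO}
\begin{align}
Hu^{(0)}+g^n&=Mu^n+\tau f^{n+1},\label{eq:PISO:a}\\
Gu^{(j)}+g^{(j)}&=Mu^n+\tau f^{n+1}+Eu^{(j-1)},\qquad j=1,\dots,m,\label{eq:PISO:b}
\end{align}
\end{subequations}
with $(u^{(j)},g^{(j)})\in V\times V^\perp$ for $j\ge1$, and sets $(u^{n+1},g^{n+1})\coloneqq(u^{(m)},g^{(m)})$. All these problems are uniquely solvable by~\eqref{eq:coercive}. Each corrector amounts to one Poisson problem with the matrix $BG^{-1}B^T$.

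\section{PISO as a Scheme with Multiple Delays}
In this section, we express the difference between~\eqref{eq:PISO} and~\eqref{eq:Euler} by two coupling operators, estimate these operators, and state the stability and convergence results.

\subsection{Related delay system}
Write $\langle v,w\rangle\coloneqq(Gv,w)$. Let $P$ be the projection onto $V$ which is orthogonal for this inner product. Then $Q\coloneqq I-P$ has the range $G^{-1}V^\perp$. With $Z\coloneqq G^{-1}E$ and $J\coloneqq PZ|_V$, we define on $V^\perp$ the operators
\begin{equation}\label{eq:XY}
F\coloneqq PH^{-1},\qquad X\coloneqq J^{m-1}F,\qquad Y\coloneqq GQZJ^{m-2}F .
\end{equation}
The first two map into $V$ and the third into $V^\perp$.

\begin{lemma}\label{lem:delay}
With $(\bar u,\bar g)$ from~\eqref{eq:Euler}, one step of PISO is given by
\[
u^{n+1}=\bar u+X(\bar g-g^n),\qquad g^{n+1}=\bar g+Y(\bar g-g^n).
\]
\end{lemma}
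\begin{proof}
Put $z\coloneqq\bar g-g^n$ and $e_j\coloneqq u^{(j)}-\bar u$. Subtracting~\eqref{eq:Euler} from~\eqref{eq:PISO} gives $He_0=z$ and $Ge_j+g^{(j)}-\bar g=Ee_{j-1}$. Thus, $e_j=PZe_{j-1}$ and $g^{(j)}-\bar g=GQZe_{j-1}$ for $j\ge1$. Since $Ze_0=e_0-G^{-1}z$, we have $e_1=Pe_0=Fz$, and hence $e_j=J^{j-1}Fz$.
\end{proof}

Suppose for the moment that $K_n$ is constant and $f=0$. Write $\bar u=Su^n$ and $\bar g=\Gamma u^n$, and let $z^n\coloneqq\Gamma u^n-g^n$. Then Lemma~\ref{lem:delay} becomes
\begin{equation}\label{eq:uz}
u^{n+1}=Su^n+Xz^n,\qquad z^{n+1}=\Gamma(u^{n+1}-u^n)-Yz^n .
\end{equation}
Eliminating $z^n$, we find
\[
u^{n+1}=Su^n+\sum_{k=0}^{n-1}X(-Y)^k\Gamma\,(u^{n-k}-u^{n-k-1})+X(-Y)^nz^0 .
\]
So PISO is the implicit Euler method perturbed by its own increments with the delays $\tau,2\tau,\dots$, which is a difference equation of neutral type.

\subsection{Weak coupling condition}
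We associate with a dominant matrix the weight $W=G$ and with a symmetric admissible matrix the weight $W=H$. If both apply, either choice is allowed. We say that $K$ is \emph{weakly coupled} with constants $\lambda\in(0,\frac12]$ and $\omega<1$ if
\begin{equation}\label{eq:weak}
\frac1\lambda\,\|Xz\|_W^2+\frac1{1-\lambda}\,\|Yz\|_{W^{-1}}^2\le\omega\,\|z\|_{W^{-1}}^2
\qquad\text{for all }z\in V^\perp .
\end{equation}
The next two results derive this property from a bound on $\theta(K)$ alone.

\begin{proposition}[dominant matrices]\label{prop:dominant}
Let $K$ be dominant with $\theta(K)\le\theta$, where
\begin{equation}\label{eq:CFL}
q\coloneqq\frac{\theta^2}{1+2\theta}\Big(\frac{\theta}{1+\theta}\Big)^{m-2}<\frac1{\sqrt2}.
\end{equation}
Then~\eqref{eq:weak} holds with $W=G$, $\lambda=\frac12$, and $\omega=2q^2$.
\end{proposition}
\begin{proof}
By~\eqref{eq:rho}, $Z$ has norm at most $\rho$ with respect to $\|\cdot\|_G$. Let $e\coloneqq H^{-1}z$ and $\zeta\coloneqq G^{-1}z$. Then $e-\zeta=Ze$ and $P\zeta=0$, so that
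\[
\|Pe\|_G^2+\|Qe-\zeta\|_G^2\le\rho^2\big(\|Pe\|_G^2+\|Qe\|_G^2\big).
\]
The maximum of $\rho^2\|y\|_G^2-\|y-\zeta\|_G^2$ over all $y$ is $\rho^2(1-\rho^2)^{-1}\|\zeta\|_G^2$. This gives $\|Fz\|_G\le\rho(1-\rho^2)^{-1}\|z\|_{G^{-1}}$. By orthogonality and $q=\rho^m/(1-\rho^2)$, we conclude that
\[
\|Xz\|_G^2+\|Yz\|_{G^{-1}}^2=\|ZJ^{m-2}Fz\|_G^2\le q^2\,\|z\|_{G^{-1}}^2 .\qedhere
\]
\end{proof}

Since $q\le\frac\theta2\,e^{-(m-2)/(1+\theta)}$, condition~\eqref{eq:CFL} holds for $\theta\ge1$ as soon as $m\ge2+(1+\theta)\log\theta$. For symmetric matrices, the logarithm can be removed by working in the energy norm.

\begin{lemma}\label{lem:symmetric}
Let $K$ be symmetric and dominant with $\theta(K)\le\theta$. Equip $V$ with $\|\cdot\|_H$ and $V^\perp$ with $\|\cdot\|_{H^{-1}}$. Then $J$ is self-adjoint with spectrum in $[-\rho,\rho]$, and
\[
Y=F^*J^{m-2}F,\qquad FF^*\le\gamma(J),\qquad\text{where }\gamma(t)\coloneqq\frac{\rho^2-t^2}{1-\rho^2}.
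\]
\end{lemma}
\begin{proof}
Both $Z$ and $J$ are self-adjoint for $\langle\cdot,\cdot\rangle$ with spectrum in $[-\rho,\rho]$. On $V$ we have $(Hv,w)=\langle(I-J)v,w\rangle$, so $J$ is also self-adjoint for this inner product. Let $v\in V$, $z\in V^\perp$, and $e\coloneqq H^{-1}z$. From $Pe=PZe$ we get $PZQe=(I-J)Pe$ and thus
\[
(GQZv,H^{-1}z)=\langle v,PZQe\rangle=(Hv,Fz).
\]
This means $F^*=GQZ$, which proves the formula for $Y$. Next, let $a\coloneqq(I-J)v\in V$. Then $QZv=a-(I-Z)v$ and $\langle(I-Z)v,v\rangle=\langle a,v\rangle$. Using $(1-t)^{-1}\le(1+t)/(1-\rho^2)$ for $|t|\le\rho$, we obtain
\begin{align*}
\|F^*v\|_{H^{-1}}^2&=\langle(I-Z)^{-1}QZv,QZv\rangle=\langle(I-Z)^{-1}a,a\rangle-\langle a,v\rangle\\
&\le\frac{\langle(I+J)a,a\rangle}{1-\rho^2}-\langle a,v\rangle=(H\gamma(J)v,v).\qedhere
\end{align*}
\end{proof}

\begin{proposition}[symmetric matrices]\label{prop:symmetric}
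Let $K$ be symmetric and dominant with $\theta(K)\le m$. Then~\eqref{eq:weak} holds with $W=H$, $\lambda=\frac13$, and $\omega=\frac{24}{25}$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:symmetric} with $\rho=m/(m+1)$. With
\[
\psi(t)\coloneqq3t^{2m-2}+\tfrac32t^{2m-4}\gamma(t),
\]
the left-hand side of~\eqref{eq:weak} is at most $\|\psi(J)^{1/2}Fz\|_H^2$. The squared norm of $\psi(J)^{1/2}F$ equals the norm of $\psi(J)^{1/2}FF^*\psi(J)^{1/2}$ and is therefore at most $\max_{|t|\le\rho}\psi(t)\gamma(t)$. Write $t^2=\rho^2s$ with $s\in[0,1]$, so that $\gamma=\frac{m^2}{2m+1}(1-s)$. For $m=2$ this gives
\[
\psi\gamma=\tfrac{24}{25}(1-s)\big(1+\tfrac s9\big)\le\tfrac{24}{25}.
\]
For $m\ge3$ we use $\gamma\le\frac m2(1-s)$ and maximize both summands separately. By Bernoulli's inequality,
\[
t^{2m-2}\gamma\le\tfrac12\rho^{m}\big(1-\tfrac1m\big)^{m-1}\le\tfrac18,\qquad
t^{2m-4}\gamma^2\le\big(1-\tfrac2m\big)^{m-2}\le\tfrac13 .
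\]
Hence, $\psi\gamma\le\frac78$.
\end{proof}

\begin{table}[ht]
\centering
\caption{Values of $\theta(K)$ up to which weak coupling is guaranteed.}
\begin{tabular}{l|ccc|c}
number of correctors $m$ & $2$ & $3$ & $4$ & $m\to\infty$\\\midrule
upwind convection and diffusion & $1.8$ & $2.4$ & $2.9$ & $\sim m/\log m$\\
diffusion only & $2$ & $3$ & $4$ & $m$
\end{tabular}
\end{table}

\subsection{Stability of the scheme}\label{sec:stability}
Let $K_0,\dots,K_{N-1}$ be admissible with $\tau\|K_n\|\le\Lambda$. These matrices may depend on the discrete solution in any way. Let $A$ be a symmetric matrix with
\[
0\le(Av,v)\le(K_nv,v)\qquad\text{for all }v\text{ and }n,
\]
such as the viscous part of~\eqref{eq:FV}. With $\|f\|_{-1}\coloneqq\|f\|_{(I+A)^{-1}}$, we measure the data by
\[
\cR^2\coloneqq\|u^0\|^2+\|g^0\|^2+(1+T)\,\tau\sum_{n=1}^N\|f^n\|_{-1}^2 .
\]

\begin{theorem}[Stability of PISO]\label{thm:stability}
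Assume one of the following.
\begin{itemize}
\item[(a)] All $K_n$ are dominant with $\theta(K_n)\le\theta$, where $\theta$ satisfies~\eqref{eq:CFL}. In this case, let $\kappa_n\coloneqq\tau\|K_{n+1}-K_n\|$ with $K_N\coloneqq K_{N-1}$.
\item[(b)] $A$ is dominant with $\theta(A)\le m$. In this case, let $\kappa_n\coloneqq\tau\|K_n-A\|$.
\end{itemize}
Then the solution of~\eqref{eq:PISO} satisfies
\begin{equation}\label{eq:stability}
\max_{n\le N}\big(\|u^n\|^2+\|g^n\|^2\big)+\sum_{n=1}^N\big(\|u^n-u^{n-1}\|^2+\tau\|u^n\|_A^2\big)
\le C\exp\Big(C\sum_{n<N}\kappa_n^2\Big)\,\cR^2 .
\end{equation}
The constant $C$ depends only on $m$ and $\theta$ in case~\textup{(a)} and only on $m$ and $\Lambda$ in case~\textup{(b)}.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:abstract} below. In case~(a), we take $K_n^\circ=K_n$ and use Proposition~\ref{prop:dominant}. By~\eqref{eq:dominant}, we may choose $\Lambda=2(1+\theta)$. In case~(b), we take $K_n^\circ=A$, which satisfies $\tau\|A\|\le\Lambda$, and use Proposition~\ref{prop:symmetric}.
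\end{proof}

For the Stokes equations, and in case~(a) also for the Oseen equations with a steady convection field, all $\kappa_n$ vanish. Unforced solutions then stay bounded for all times.

\begin{remark}[nonlinear problems]\label{rem:nonlinear}
Consider case~(a) for~\eqref{eq:FV} with $K_n=K(u^n)$ on a quasi-uniform mesh. If the computed velocities have bounded difference quotients in time, then $\sum_n\kappa_n^2\lesssim T\tau^3/h^2$, which tends to zero for bounded $\tau/h$. A condition on the data alone is also available. Let $L_h\lesssim h^{-1-d/2}$ be the Lipschitz constant of $u\mapsto K(u)$, let $\theta(K(0))<\theta$, and let $\tau L_h\cR$ be sufficiently small. Suppose that the left-hand side of~\eqref{eq:stability} is at most $Ce^C\cR^2$ after $k$ steps. Then $\theta(K_n)\le\theta(K(0))+\tau L_h\|u^n\|\le\theta$ for $n\le k$, and $\sum_{n<k}\kappa_n^2\le Ce^C(\tau L_h\cR)^2\le1$. The theorem gives the same bound after $k+1$ steps, and hence for all steps.
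\end{remark}

\subsection{Convergence of the scheme}
We now fix $\nu$ and $T$ and write $K(u)=A+\cC(u)$, where $A$ is symmetric and dominant. For $u\in V$, we assume that $K(u)$ is admissible and that, for all $v$,
\begin{equation}\label{eq:ass1}
(\cC(u)v,v)\ge0,\qquad\|\cC(u)\|\le\frac{c_0}h\|u\|_\infty,\qquad
\|v\|_\infty^2\le\frac{c_0}h\big(\|v\|^2+\|v\|_A^2\big).
\end{equation}
Here, $\|\cdot\|_\infty$ is the maximum norm of the unscaled values. Let $\hat u^n\in V$ and $\hat p^n$ be interpolants of the exact solution at time $n\tau$ such that, for all $u\in V$,
\begin{equation}\label{eq:ass2}
\begin{gathered}
\|\hat u^n\|_\infty\le c_0,\qquad\|B^T(\hat p^{n+1}-\hat p^n)\|\le c_0\tau,\\
\|(\cC(u)-\cC(\hat u^n))\hat u^{n+1}\|\le c_0\|u-\hat u^n\|.
\end{gathered}
\end{equation}
Their defect in the \emph{unsplit} scheme is
\[
d^{n+1}\coloneqq f^{n+1}-\tfrac1\tau M(\hat u^{n+1}-\hat u^n)-K(\hat u^n)\hat u^{n+1}-B^T\hat p^{n+1},
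\]
and we set $\varepsilon^2\coloneqq\tau^2+\tau\sum_{n=1}^N\|d^n\|_{-1}^2$.

\begin{theorem}[Convergence of PISO]\label{thm:convergence}
Assume~\eqref{eq:ass1}, \eqref{eq:ass2}, $\theta(A)\le m$, and $\tau\le c_0h^2$. Let $u^0=\hat u^0$ and $\|g^0-\tau B^T\hat p^0\|\le c_0\tau$. There exist $c,C>0$, depending only on $m$, $c_0$, and $T$, such that for $\varepsilon^2\le ch$ the scheme~\eqref{eq:PISO} with $K_n=K(u^n)$ satisfies
\[
\max_{n\le N}\|u^n-\hat u^n\|^2+\tau\sum_{n=1}^N\|u^n-\hat u^n\|_A^2\le C\varepsilon^2 .
\]
\end{theorem}
\begin{proof}
Let $e^n\coloneqq u^n-\hat u^n$ and $\tilde f^{n+1}\coloneqq d^{n+1}-(\cC(u^n)-\cC(\hat u^n))\hat u^{n+1}$. Then
\[
(M+\tau K_n)\hat u^{n+1}+\tau B^T\hat p^{n+1}=M\hat u^n+\tau f^{n+1}-\tau\tilde f^{n+1}.
\]
We subtract this from each equation in~\eqref{eq:PISO}. It follows that the pairs $(e^n,g^n-\tau B^T\hat p^n)$ solve~\eqref{eq:PISO} with the same matrices $K_n$, the right-hand side $\tilde f$, and the additional term $\sigma^n\coloneqq-\tau B^T(\hat p^{n+1}-\hat p^n)$ on the left of~\eqref{eq:PISO:a}. By~\eqref{eq:ass2}, we have $N\sum_n\|\sigma^n\|^2\le c_0^2T^2\tau^2$ and $\|\tilde f^{n+1}\|_{-1}\le\|d^{n+1}\|_{-1}+c_0\|e^n\|$.

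Suppose that $\tau\sum_{n<k}\|e^n\|_\infty^2\le1$, which is true for $k=1$. Then $\kappa_n=\tau\|\cC(u^n)\|$ satisfies
\[
\sum_{n<k}\kappa_n^2\le c_0^3\,\tau\sum_{n<k}\|u^n\|_\infty^2\le2c_0^3\,(c_0^2T+1).
\]
This also bounds $\tau\|K_n\|\le2(1+m)+\kappa_n$ for $n<k$. Proposition~\ref{prop:symmetric} and Theorem~\ref{thm:abstract} with $K_n^\circ=A$ now yield, for all $j\le k$,
\[
\|e^j\|^2+\tau\sum_{n=1}^j\|e^n\|_A^2\lesssim\varepsilon^2+\tau\sum_{n<j}\|e^n\|^2 .
\]
By Gronwall's lemma, the left-hand side is at most $C\varepsilon^2$ with $C$ independent of $k$. The last inequality in~\eqref{eq:ass1} gives $\tau\sum_{n\le k}\|e^n\|_\infty^2\le c_0(1+T)C\varepsilon^2/h\le1$ if $c$ is small enough. This closes the induction.
\end{proof}

\begin{remark}[staggered grids]
Consider the uniform MAC grid in a box or a periodic channel, with upwind or central convection, and a smooth solution of~\eqref{eq:NS}. Here, $\theta(A)\le m$ implies $\tau\lesssim h^2$. The first two parts of~\eqref{eq:ass1} are immediate from Section~\ref{sec:space}. The third follows from $\|v\|_\infty\le h^{-d/6}\|v\|_{L^6}$ and the discrete Sobolev inequality $\|v\|_{L^6}\lesssim\|v\|+\|v\|_A$; see~\cite{EGH00}. Let $\hat u^n$ consist of the face averages of the normal velocity, so that $\hat u^n\in V$, and let $\hat p^n$ and $f^n$ be point values. Neighboring values of $\hat u^n$ differ by $\cO(h)$, and~\eqref{eq:ass2} follows from~\eqref{eq:FV}. By Taylor expansion, the defect is pointwise $\cO(\tau+h)$, except in a layer of width $\cO(h)$ along the walls, where it is $\cO(1)$. The $L^2$-norm of any $v$ on this layer is $\cO(h\|v\|_A)$, so the layer contributes $\cO(h^{3/2})$ to $\|d^n\|_{-1}$. Thus, $\varepsilon\lesssim\tau+h$, and PISO converges with at least this rate.
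\end{remark}

\section{Stability Analysis}
It remains to show that weak coupling implies an energy estimate. We first bound the terms of the momentum equation by the dissipation of the implicit Euler method.

\begin{lemma}\label{lem:dissipation}
Let $K$ be dominant and $W=G$, or let $K$ be symmetric and admissible and $W=H$. Then, for all $u$ and $v$,
\[
\|Mv\pm\tau Ku\|_{W^{-1}}^2\le\|v\|_M^2+2\tau(Ku,u).
\]
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, it suffices to show
\[
|(\tau Ku,w)|^2\le2\tau(Ku,u)\,\|w\|_{W-M}^2\qquad\text{for all }w .
\]
This is clear in the symmetric case. In the dominant case, $E=D^{1/2}\tilde ED^{1/2}$ with $\|\tilde E\|\le1$. For $y\coloneqq D^{1/2}u$ we have $(\tau Ku,w)=(y-\tilde Ey,D^{1/2}w)$ and $\|y-\tilde Ey\|^2\le2(y-\tilde Ey,y)=2\tau(Ku,u)$.
\end{proof}

\begin{theorem}[Stability under weak coupling]\label{thm:abstract}
Let $K_n$, $A$, and $\Lambda$ be as in Section~\ref{sec:stability}. Let $K_0^\circ,\dots,K_N^\circ$ be weakly coupled with the same constants $\lambda,\omega$ and the same type of weight. Assume $\tau\|K_n^\circ\|\le\Lambda$ for $n\le N$ and $(K_n^\circ v,v)\le(K_nv,v)$ for all $v$ and $n<N$, and set
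\[
\kappa_n\coloneqq\tau\|K_n-K_n^\circ\|+\tau\|K_{n+1}^\circ-K_n^\circ\| .
\]
Consider~\eqref{eq:PISO} with $g^n$ in~\eqref{eq:PISO:a} replaced by $g^n+\sigma^n$, where $\sigma^n\in V^\perp$. Then~\eqref{eq:stability} holds with $\cR^2+N\sum_{n<N}\|\sigma^n\|^2$ in place of $\cR^2$, and $C$ depends only on $m$, $\lambda$, $\omega$, and $\Lambda$.
\end{theorem}
\begin{proof}
If the columns of $U$ form an orthonormal basis of $V$, then $P=U(U^TGU)^{-1}U^TG$. Together with~\eqref{eq:coercive} and the resolvent identity, this shows that the operators~\eqref{eq:XY} are bounded and Lipschitz continuous functions of $\tau K$ on the set of admissible matrices with $\tau\|K\|\le\Lambda$. The constants depend only on $m$ and $\Lambda$.

Let $X_n,Y_n,W_n$ belong to $K_n^\circ$. We have $I\le W_n\le(1+\Lambda)I$ and $\kappa_n\le4\Lambda$. By~\eqref{eq:weak}, $Y_n$ has norm at most $\sqrt{1-\lambda}$ with respect to $\|\cdot\|_{W_n^{-1}}$, so that $(I+Y_n)^{-1}$ is uniformly bounded. Consequently, $X_n$, $(I+Y_n)^{-1}$, and $W_n^{-1}$ change by $\cO(\kappa_n)$ from $n$ to $n+1$. Moreover, $X_n$ and $Y_n$ differ by $\cO(\kappa_n)$ from the operators of $K_n$. We define
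\[
b^n\coloneqq(I+Y_n)^{-1}g^n,\qquad w^n\coloneqq u^n-X_nb^n,\qquad
\cE^n\coloneqq\|w^n\|_M^2+\frac\lambda2\,\|b^n\|_{W_n^{-1}}^2 .
\]
The energy $\cE^n$ is uniformly equivalent to $\|u^n\|_M^2+\|g^n\|^2$.

Fix $n$ and write $X,Y,W,b,\kappa,\sigma,f$ for $X_n,Y_n,W_n,b^n,\kappa_n,\sigma^n,f^{n+1}$. With $(\bar u,\bar g)$ from~\eqref{eq:Euler}, let
\begin{gather*}
v\coloneqq\bar u-u^n,\qquad\delta^2\coloneqq\|v\|_M^2+2\tau(K_n\bar u,\bar u),\qquad
\beta\coloneqq\|b\|_{W^{-1}},\qquad\cD^2\coloneqq\delta^2+\beta^2,\\
w'\coloneqq\bar u-Xb,\qquad b'\coloneqq\bar g-Yb,\qquad
\cE'\coloneqq\|w'\|_M^2+\frac\lambda2\,\|b'\|_{W^{-1}}^2 .
\end{gather*}
Equation~\eqref{eq:Euler} can be written as
\begin{equation}\label{eq:frozen}
Mv+\tau K_n^\circ\bar u+\bar g=r\coloneqq\tau f-\tau(K_n-K_n^\circ)\bar u .
\end{equation}
Testing~\eqref{eq:Euler} with $\bar u$ gives $\|\bar u\|\le\|Mu^n+\tau f\|$ by~\eqref{eq:coercive}. This implies the rough bounds
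\begin{equation}\label{eq:rough}
\|\bar u\|+\|\bar g\|+\beta+\sqrt{\cE'}\lesssim\sqrt{\cE^n}+\tau\|f\|,\qquad
\|r\|^2\lesssim\kappa^2\cE^n+\tau^2\|f\|^2 .
\end{equation}

\medskip
{\bf Step 1:} We compare $\cE'$ with $\cE^n$. The same test gives
\[
\|\bar u\|_M^2-\|u^n\|_M^2+\delta^2=2\tau(f,\bar u)
\]
and hence
\[
\|w'\|_M^2-\|w^n\|_M^2=-\delta^2+2\tau(f,\bar u)-2(Mv,Xb).
\]
Since $Xb\in V$, equation~\eqref{eq:frozen} shows that $2(Mv,Xb)=(Mv-\tau K_n^\circ\bar u+r,Xb)$. Put $x\coloneqq\|Xb\|_W$ and $y\coloneqq\|Yb\|_{W^{-1}}$. Both are at most $\beta$ by~\eqref{eq:weak}. Lemma~\ref{lem:dissipation}, used once with each sign, yields
\begin{equation}\label{eq:gbar}
2\,|(Mv,Xb)|\le(\delta+\|r\|)\,x,\qquad\|\bar g\|_{W^{-1}}\le\delta+\|r\| .
\end{equation}
Therefore,
\[
\cE'-\cE^n\le\Phi+2\tau(f,\bar u)+C\|r\|(\cD+\|r\|),\qquad
\Phi\coloneqq-\delta^2+\delta x+\frac\lambda2(\delta+y)^2-\frac\lambda2\beta^2 .
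\]
We have $\delta x\le\frac12\delta^2+\frac12x^2$ and $(\delta+y)^2\le\delta^2/\lambda+y^2/(1-\lambda)$. With the weak coupling condition, this leads to
\[
\Phi\le\frac\lambda2\Big(\frac{x^2}\lambda+\frac{y^2}{1-\lambda}-\beta^2\Big)\le-\frac\lambda2(1-\omega)\,\beta^2 .
\]
From $x,y\le\beta$ and $\lambda\le\frac12$ we also get $\Phi\le-\frac34\delta^2+\frac32\delta\beta\le-\frac14\delta^2+\frac98\beta^2$. A convex combination of the two bounds gives $\Phi\le-2\eta\cD^2$ with $\eta=\eta(\lambda,\omega)>0$. Thus,
\begin{equation}\label{eq:step1}
\cE'+\eta\cD^2\le\cE^n+2\tau(f,\bar u)+C\|r\|^2 .
\end{equation}

\medskip
{\bf Step 2:} We compare $\cE^{n+1}$ with $\cE'$. Let $s\coloneqq\kappa(\|\bar g\|+\beta)+\|\sigma\|$. Since $\bar g-g^n=b'-b$, Lemma~\ref{lem:delay} gives
\begin{equation}\label{eq:update}
\begin{aligned}
u^{n+1}&=\bar u+X(b'-b)+\cO(s)=w'+Xb'+\cO(s),\\
g^{n+1}&=\bar g+Y(b'-b)+\cO(s)=(I+Y)b'+\cO(s).
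\end{aligned}
\end{equation}
Passing to the operators and the weight with index $n+1$ causes further errors of size $\kappa\|b'\|\lesssim s$. Hence, $b^{n+1}=b'+\cO(s)$, $w^{n+1}=w'+\cO(s)$, and $\sqrt{\cE^{n+1}}\le\sqrt{\cE'}+Cs$. By~\eqref{eq:rough}, \eqref{eq:gbar}, and Young's inequality,
\begin{equation}\label{eq:step2}
\begin{aligned}
\cE^{n+1}-\cE'&\le C\big(\kappa\cD+\kappa\|r\|+\|\sigma\|\big)\big(\sqrt{\cE^n}+\tau\|f\|+\|\sigma\|\big)\\
&\le\frac\eta4\cD^2+C\Big(\kappa^2+\frac1N\Big)\cE^n+C\tau^2\|f\|^2+CN\|\sigma\|^2 .
\end{aligned}
\end{equation}

\medskip
{\bf Step 3:} We sum over the time steps. Since $\tau\|A\|\le\Lambda$, we have $\tau^2\|f\|^2\le(T+\Lambda)\,\tau\|f\|_{-1}^2$. Using $\tau\|\bar u\|_A^2\le\delta^2$, we also find
\[
2\tau(f,\bar u)\le2\tau\|f\|_{-1}\big(\|\bar u\|+\|\bar u\|_A\big)
\le\frac\eta4\delta^2+\frac1N\|\bar u\|^2+C(1+T)\,\tau\|f\|_{-1}^2 .
\]
Together with~\eqref{eq:rough}, \eqref{eq:step1}, and~\eqref{eq:step2}, this shows
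\[
\cE^{n+1}+\frac\eta2\cD^2\le\Big(1+C\kappa^2+\frac CN\Big)\cE^n+C(1+T)\,\tau\|f\|_{-1}^2+CN\|\sigma\|^2 .
\]
By Gronwall's lemma, $\max_n\cE^n$ and the sum of $\cD^2$ over all steps obey the asserted bound. By~\eqref{eq:rough}, so does the sum of $\|r\|^2$, after enlarging $C$. Finally, \eqref{eq:gbar} and~\eqref{eq:update} give $\|u^{n+1}-\bar u\|\lesssim\cD+\|r\|+\|\sigma\|$, and~\eqref{eq:coercive} gives $\|v\|_M^2+\tau\|\bar u\|_A^2+\|(I-M)\bar u\|^2\le\delta^2$. Hence,
\[
\|u^{n+1}-u^n\|_M^2+\tau\|u^{n+1}\|_A^2+\|(I-M)u^{n+1}\|^2\lesssim\cD^2+\|r\|^2+\|\sigma\|^2 .
\]
Summation over $n$ bounds the remaining terms in~\eqref{eq:stability}.
\end{proof}

\section{Sharpness of the Step Size Restriction}
We give two examples. The first concerns the constants for two correctors. The second shows that the restriction is present in the simplest wall-bounded flow, for every $m$.

\subsection{Two correctors}
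Let $m=2$, $M=I$, $\tau=\theta$, and
\[
K=\begin{bmatrix}1&-1\\-1&1\end{bmatrix},\qquad B=\begin{bmatrix}0&1\end{bmatrix}.
\]
Then $K$ is symmetric and dominant with $\theta(K)=\theta$. We have $J=0$, $X=0$, and $Y=\theta^2/(1+2\theta)$. For $f=0$ and $u^0=0$, Lemma~\ref{lem:delay} gives $g^n=(-Y)^ng^0$, which grows exponentially if $\theta>1+\sqrt2$. So neither of the thresholds $1.8$ and $2$ in Theorem~\ref{thm:stability} can be raised beyond $1+\sqrt2\approx2.41$.

\subsection{Stokes flow in a channel}
Consider $\Omega=(\R/\mathbb Z)\times(0,1)$ and the MAC grid with mesh size $h=1/L$. Here, $M=I$ and $K=A$ is $\nu$ times the negative five-point Laplacian. As usual, the no-slip condition for the tangential velocity is imposed by odd reflection. With $\mu\coloneqq\nu\tau/h^2$, the diagonal entries of $\tau A$ are $5\mu$ for tangential velocities next to a wall and $4\mu$ otherwise. By Theorem~\ref{thm:stability}, PISO is stable if $\nu\tau\le mh^2/5$.

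\begin{theorem}[Instability at no-slip walls]\label{thm:instability}
There exist absolute constants $c_1,C_1>0$ with the following property. If $m\ge2$ and $C_1mh^2\le\nu\tau\le1$, then the map $(u^n,g^n)\mapsto(u^{n+1},g^{n+1})$ defined by~\eqref{eq:PISO} with $f=0$ has spectral radius at least
\[
c_1\Big(\frac{\nu\tau}{mh^2}\Big)^{1/2}\ge2 .
\]
\end{theorem}
\begin{proof}
All constants in this proof are absolute. Let $R\coloneqq\sqrt\mu\le L$ and $\ell\coloneqq\sqrt m$. By the choice of $C_1$, we may assume that $R/\ell$ is as large as needed, and in particular $R\ge8\ell$.

\medskip
{\bf Step 1:} We restrict the scheme to one wave number. Let $\xi\coloneqq2\pi\lceil L/R\rceil/L\le\pi/2$ and $s\coloneqq2\sin(\xi/2)$, so that $4\le sR\le4\pi$. Consider velocities with the tangential values $a_j\sin(\xi i)$ at $(ih,(j-\frac12)h)$ and the normal values $b_j\cos(\xi(i-\frac12))$ at $((i-\frac12)h,jh)$. We identify them with $v=(a,b)\in\R^L\times\R^{L-1}$, which changes all norms by a common factor, and we set $b_0=b_L=0$. The matrices $B$ and $B^T$ map between these fields and the pressures $p_j\cos(\xi(i-\frac12))$. Let $\partial\colon\R^L\to\R^{L-1}$ be the forward difference, and let $\Pi$ be the projection onto the two entries $a_1$ and $a_L$. In these coordinates,
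\begin{gather*}
V=\{(s^{-1}\partial^Tb,\,b):b\in\R^{L-1}\},\qquad V^\perp=\{(-sp,\,\partial p):p\in\R^L\},\\
\tau A=\mu(A_0+2\Pi),\qquad G=(1+4\mu)I+\mu\Pi,\qquad
A_0\coloneqq s^2I+\operatorname{diag}(\partial^T\partial,\partial\partial^T).
\end{gather*}
In particular, this space of fields is invariant under all operators of the scheme. From now on we work in this space, where
\begin{equation}\label{eq:Hnorm}
\|v\|_H^2=(1+\mu s^2)\|v\|^2+\mu\big(\|\partial a\|^2+\|\partial^Tb\|^2+2a_1^2+2a_L^2\big).
\end{equation}
Operator norms of $F$, $X$, and $Y$ refer to the norms of Lemma~\ref{lem:symmetric}.

We note two properties. First, $Y$ has rank at most two. Indeed, let $z\in V^\perp$ be such that $e\coloneqq H^{-1}z$ satisfies $\Pi e=0$. Then $(I+\mu A_0)e=z$. Since $A_0$ leaves $V^\perp$ invariant, it follows that $e\in V^\perp$ and $Ge=(1+4\mu)e\in V^\perp$. Thus, $Fz=Pe=0$.

Second, $\partial^T\partial+\Pi$ and $\partial\partial^T$ are tridiagonal matrices with the stencil $(-1,2,-1)$ and hence at most $4I$. This gives $E\ge-\mu s^2I$, so the spectrum of $J$ lies in $[-s^2/4,1]$. On this interval, $t^{2m-2}-t^{m-2}\le s^2/2$. Lemma~\ref{lem:symmetric} with $\theta=5\mu$ yields $\|F\|^2\le5\mu/2$ and therefore
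\begin{equation}\label{eq:XvsY}
\|X\|^2=\|F^*J^{2m-2}F\|\le\|Y\|+\tfrac54\mu s^2\le\|Y\|+20\pi^2 .
\end{equation}

\medskip
{\bf Step 2:} We bound the spectral radius $\varrho$ from below in terms of $\|X\|$. By~\eqref{eq:uz}, one step is similar to the map
\[
(u,z)\mapsto(0,-Yz)+\big(Su+Xz,\ \Gamma(Su+Xz-u)\big)
\]
on $V\times V^\perp$, which we equip with the norm $(\|u\|^2+\|z\|_{H^{-1}}^2)^{1/2}$. From $HSu+\Gamma u=u$ we obtain $\|Su\|_H^2+\|\Gamma u\|_{H^{-1}}^2=\|u\|_{H^{-1}}^2\le\|u\|^2$. Hence, the second summand has norm at most $r\coloneqq3+2\|X\|$. The first summand is self-adjoint and has at most three distinct eigenvalues, one of them of modulus $\|Y\|$.

Multiply the second summand by $t\in[0,1]$. The eigenvalues of the sum depend continuously on $t$ and stay in the union of the closed discs of radius $r$ around these at most three points. So for $t=1$, each connected component of this union contains an eigenvalue. Every point of a component is within distance $5r$ of each center in it. With~\eqref{eq:XvsY}, we conclude that
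\begin{equation}\label{eq:radius}
\varrho\ge\|Y\|-5r\ge\|X\|^2-10\,\|X\|-15-20\pi^2 .
\end{equation}

\medskip
{\bf Step 3:} We construct a field $\varphi$ of small energy whose projection slips along the wall. Fix a smooth function $\chi$ with $\chi(t)=t$ for $t\le\frac14$ and $\chi(t)=0$ for $t\ge\frac12$. Let
\[
b_j\coloneqq\chi(j/R),\qquad a\coloneqq s^{-1}\partial^Tb,\qquad
x\coloneqq(a,b)\in V,\qquad y\coloneqq(a,-s^{-1}\partial a)\in V^\perp .
\]
Then $a_L=0$ and
\begin{equation}\label{eq:slip}
|a_j|=\frac1{sR}\ge\frac1{4\pi}\qquad\text{for }1\le j\le R/4 .
\end{equation}
The field $\varphi\coloneqq x-y$ has no tangential component. Its normal component $b+s^{-2}\partial\partial^Tb$ equals $j/R$ near the lower wall and vanishes for $j\ge R/2+1$. Its entries are $\cO(1)$ and its differences are $\cO(1/R)$. By~\eqref{eq:Hnorm},
\begin{equation}\label{eq:phi}
\|\varphi\|_H^2\lesssim R .
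\end{equation}
Moreover, $y=(1+4\mu)G^{-1}y+\mu G^{-1}\Pi y$ and $PG^{-1}y=0$. Thus,
\begin{equation}\label{eq:Pphi}
\|P\varphi-x\|_G^2=\|Py\|_G^2\le\mu^2\|\Pi y\|_{G^{-1}}^2\lesssim\mu .
\end{equation}

\medskip
{\bf Step 4:} We show that the correctors spread the slip over only $\cO(\ell)$ cells. Fix a smooth function $\zeta$ with $\zeta(t)=0$ for $t\le1$ and $\zeta(t)=1$ for $t\ge2$. Let $\psi(t)\coloneqq\zeta(t/\ell)\chi(t/R)$, and let $\tilde x=(\tilde a,\tilde b)\in V$ be the field with $\tilde b_j=\psi(j)$. We have $|\psi'|\lesssim1/R$ everywhere, $|\psi''|\lesssim1/(R\ell)$ on $[0,2\ell]$, and $|\psi''|\lesssim1/R^2$ elsewhere. Hence, $\tilde x$ has $\cO(R)$ nonzero entries, $\tilde x-x$ has $\cO(\ell)$ nonzero entries, and all of them are $\cO(1)$. Furthermore, $\tilde a_1=\tilde a_L=0$, $\|\partial\tilde a\|^2\lesssim1/\ell$, and $\|\partial^T\tilde b\|^2\lesssim1/R$. It follows that
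\[
\|\tilde x-x\|_G^2\lesssim\mu\ell,\qquad\|\tilde x\|_H^2\lesssim R+\mu/\ell\lesssim\mu/\ell .
\]
Since $(1-t^{m-1})^2\le2m(1-t)$ on $[-1,1]$, we also have
\[
\|(I-J^{m-1})\tilde x\|_G^2\le2m\,\|\tilde x\|_H^2\lesssim\mu\ell .
\]
Let $w\coloneqq J^{m-1}P\varphi$. These estimates and~\eqref{eq:Pphi} give
\[
\|w-x\|_G\le\|P\varphi-\tilde x\|_G+\|(I-J^{m-1})\tilde x\|_G+\|\tilde x-x\|_G\lesssim\sqrt{\mu\ell}.
\]
As $G\ge4\mu I$, we obtain $\|w-x\|^2\le C_2\ell$ with some $C_2\ge1$. Put $j_0\coloneqq\lceil64\pi^2C_2\ell\rceil$, which is at most $R/4$ if $R/\ell$ is large. By~\eqref{eq:slip}, one of the tangential entries $w_j$ with $j\le j_0$ satisfies $|w_j|\ge1/(8\pi)$. With~\eqref{eq:Hnorm}, we find
\[
\frac1{64\pi^2}\le w_j^2\le j_0\Big(w_1^2+\sum_{i<j}(w_{i+1}-w_i)^2\Big)\le\frac{j_0}\mu\,\|w\|_H^2 ,
\]
that is, $\|w\|_H^2\gtrsim\mu/\ell$.

Finally, split $\varphi=\varphi_V+e$ with $\varphi_V\in V$ and $z\coloneqq He\in V^\perp$. This splitting is $H$-orthogonal, so both $\|z\|_{H^{-1}}$ and $\|J^{m-1}\varphi_V\|_H$ are at most $\|\varphi\|_H$. Since $Xz=w-J^{m-1}\varphi_V$, estimate~\eqref{eq:phi} gives
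\[
\|X\|+1\ge\frac{\|w\|_H}{\|\varphi\|_H}\gtrsim\Big(\frac R\ell\Big)^{1/2}.
\]
For large $R/\ell$, inequality~\eqref{eq:radius} now yields $\varrho\ge c_1R/\ell\ge2$.
\end{proof}

\begin{remark}[role of the walls]
On a fully periodic MAC grid, $G$ is a multiple of the identity and $H$ leaves $V^\perp$ invariant. Then $F=0$, and PISO for the Stokes equations equals the implicit Euler method. A related effect is known from preconditioning. For $m=2$ one has $I+Y=Q^THQH^{-1}$, which represents the pressure Schur complement preconditioned by the scaled BFBt method~\cite{Elm99,EHSST06}. Elman~\cite{Elm99} showed that the BFBt preconditioner is exact for periodic problems with constant coefficients and observed mesh dependence for other boundary conditions.
\end{remark}

\section{Conclusions}
We have shown that PISO with a fixed number of correctors is stable under explicit bounds on the Courant and diffusion numbers, and that it converges for the Navier--Stokes equations if the diffusion number does not exceed the number of correctors. At no-slip walls, this restriction is necessary up to an absolute constant. The analysis covers the implicit Euler version with exact linear solves, and the constants in the error estimate depend on the viscosity. Second-order variants remain to be studied. We also do not know whether the factor involving $\kappa_n$ in~\eqref{eq:stability}, or the logarithmic loss in~\eqref{eq:CFL}, can be avoided for finite volume discretizations of convection.

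\end{document}
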